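\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz Continuous Attractors]{Lipschitz Continuous Attractors for the Hyperbolic Relaxation of Reaction Diffusion Equations with Dynamic Boundary Conditions}
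\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\ep u_{tt}+u_t-\Delta u+f(u)=0,\qquad \ep\in[0,1],
\]
in a bounded domain of $\R^3$, with $f$ of cubic growth and with the dynamic boundary condition
\[
\partial_{\mathbf n}u+u+u_t=0.
\]
We construct exponential attractors whose regularity, fractal dimension and rate of attraction are uniform in $\ep$, and which are Lipschitz continuous in $\ep\in[0,1]$ for the Hausdorff distance of $H^2\times H^1$. This answers the three questions left open by Gal and Shomberg, who asked for H\"older continuity. The Lipschitz order is optimal, and no lower bound on $f'$ is assumed. The global attractors are upper-semicontinuous in the same norm. They are H\"older continuous when the equilibria are hyperbolic, and they converge at the optimal rate $\ep$ when the parabolic problem is Morse--Smale.
\end{abstract}

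\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with a $C^2$ boundary $\Gamma$. For $\ep\in[0,1]$ we are concerned with the problem
\begin{align}
\ep u_{tt}+u_t-\Delta u+f(u)&=0\quad\text{in }(0,\infty)\times\Omega,\label{pde}\\
\partial_{\mathbf n}u+u+u_t&=0\quad\text{on }(0,\infty)\times\Gamma,\label{bc}
\end{align}
with $u(0)=u_0$ and, if $\ep>0$, $u_t(0)=u_1$. Our only standing assumptions are that $f\in C^2(\R)$ and
\begin{equation}\label{f}
|f''(s)|\le \ell(1+|s|),\qquad \liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda .
\end{equation}
Here $\lambda$ is the first eigenvalue of $-\Delta$ with the Robin condition $\partial_{\mathbf n}u+u=0$. For $\ep=0$ this is a reaction-diffusion equation in a body whose boundary stores heat. For $\ep>0$ it is a hyperbolic relaxation of that equation, with finite speed of propagation. We ask how far apart the long-time dynamics of the two models are.

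For Dirichlet conditions, Hale and Raugel proved the upper-semicontinuity of the global attractors at $\ep=0$ \cite{HR88}, and their lower-semicontinuity when the equilibria are hyperbolic \cite{HR90}. H\"older continuous families of exponential attractors were constructed by Fabrie, Galusinski, Miranville and Zelik \cite{FGMZ} and by Miranville, Pata and Zelik \cite{MPZ}; see \cite{GMPZ} for a general theorem. Constructions of this kind balance the rate of attraction against the rate at which trajectories separate. They therefore give an exponent smaller than one, even if the solutions are Lipschitz in the parameter. We refer to \cite{Z} for a survey and to \cite{BMS} for a recent application.

The closest work is that of Gal and Shomberg \cite{GS}, who treated \eqref{pde}--\eqref{bc} under \eqref{f} and the further condition
\begin{equation}\label{extra}
\inf_{s\in\R}f'(s)>-\infty .
\end{equation}
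They showed that the global attractors $\cA_\ep$ are upper-semicontinuous at $\ep=0$, with $u$ measured in $H^1(\Omega)$ and $u_t$ in $L^2(\Omega)\times L^2(\Gamma)$. They also obtained an exponential attractor for each fixed $\ep>0$. They left three problems open: higher-order dissipative estimates uniform in $\ep$, a uniform bound on the dimension, and a family of exponential attractors that is H\"older continuous on $[0,1]$. The difficulty is discussed again in \cite{S}.

We obtain the following results, none of which uses \eqref{extra}.

\begin{itemize}
\item There are exponential attractors $\cM_\ep$, with dimension and rate of attraction uniform in $\ep$, such that
\[
\dist^{\rm sym}_{H^2\times H^1}(\cM_\ep,\cM_\delta)\le C|\ep-\delta|\qquad\text{for all }\ep,\delta\in[0,1].
\]
This is our main result, Theorem \ref{t:main}. Together with the higher-order estimate of Theorem \ref{t:strong}, it settles the three problems. If the set of equilibria is disconnected, no choice of exponential attractors gives a better order at $\ep=0$ (Corollary \ref{c:sharp}).

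\item The global attractors are upper-semicontinuous in $H^2\times H^1$ at every point of $[0,1]$. They are H\"older continuous on $[0,1]$ if the equilibria are hyperbolic, and Lipschitz continuous near $0$ if the parabolic problem is Morse--Smale (Theorem \ref{t:global}).

\item A Lipschitz family of maps of a convex set, with the usual covering property, has a Lipschitz family of exponential attractors (Proposition \ref{p:abstract}). To our knowledge this is new even for regular perturbations.
\end{itemize}

Besides the last item, the proof rests on two devices. First, we describe a solution by a force which produces it from rest in one unit of time. The space of forces does not depend on $\ep$, and neither initial layers nor compatibility conditions appear. This is related to the method of $\ell$-trajectories \cite{MP}. Second, we approximate a weak solution by its own time averages over exponentially short intervals. This replaces the decomposition of the semiflow, which is where \cite{GS} needs \eqref{extra} for $\ep>0$. The basic linear estimate is a quasi-stability inequality in the sense of Chueshov and Lasiecka \cite{CL}, who also apply such inequalities to time shifts of a trajectory. Its proof uses the dissipation integral as in \cite{PZ}.

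Section \ref{s:par} fixes the notation and the conventions for $\ep=0$. Section \ref{s:hyp} contains the uniform estimates and the results on global attractors. Section \ref{s:exp}, in which only Corollary \ref{c:sharp} relies on Section \ref{s:cont}, treats exponential attractors. The abstract construction is carried out in the Appendix.

\section{The limit parabolic problem}\label{s:par}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\Omega)$, $|\cdot|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_2$ for that of $H^2(\Omega)$. Set
\[
V=H^1(\Omega),\qquad \|u\|_1^2=\|\nabla u\|^2+\|u\|_{L^2(\Gamma)}^2,\qquad Y=L^2(\Omega)\times L^2(\Gamma).
\]
The map $u\mapsto(u,u|_\Gamma)$ embeds $V$ densely and compactly in $Y$, so that $V\subset Y\subset V^*$. Let $A:V\to V^*$ be the Riesz isomorphism. For $w\in L^2(\Omega)$ put $Pw=(w,0)\in Y$. When $P$, $\|\cdot\|$ or $\langle\cdot,\cdot\rangle$ is applied to an element of $Y$, it acts on the first component.

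The Hausdorff semidistance is $\dist_X(B,B')=\sup_{b\in B}\inf_{b'\in B'}\|b-b'\|_X$, and $\dist^{\rm sym}_X$ is the larger of the two semidistances. Positive constants $C,c$ and increasing functions $Q$ may change from line to line. They never depend on $\ep$ or $\delta$.

By \eqref{f} and $V\subset L^6(\Omega)$, the map $f:V\to L^2(\Omega)$ is $C^2$ and the map $f':V\to L^3(\Omega)$ is $C^1$. These maps and their derivatives are bounded on bounded sets. With $F(s)=\int_0^sf$, there is $\mu\in(0,\frac12]$ such that
\begin{equation}\label{sign}
\min\Big\{\langle f(u),u\rangle,\ 2\int_\Omega F(u)\dd x\Big\}\ge-(1-\mu)\|u\|_1^2-C .
\end{equation}
The $H^2$ regularity of the Robin problem with data in $L^2(\Omega)\times H^{1/2}(\Gamma)$ \cite[Chapter 2]{G} gives, for $z,y\in V$ and $w\in L^2(\Omega)$,
\begin{equation}\label{ell}
Az=Pw+y\quad\Longrightarrow\quad \|z\|_2\le C(\|w\|+\|y\|_1).
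\end{equation}

The parabolic problem reads $u_t+Au+Pf(u)=0$, and we pose it in $\cH_0=V$. To compare it with the hyperbolic problem we use the spaces
\[
\cD=H^2(\Omega)\times V\ \subset\ \cX=V\times Y,
\]
whose norms carry no weight $\ep$. The upper-semicontinuity in \cite{GS} is stated in the topology of $\cX$. As in that paper, a sufficiently regular parabolic state $u$ is identified with its lift, the pair $(u,v)$ in
\[
\cL=\{(u,v)\in\cX:\ v+Au+Pf(u)=0\}.
\]
The $\cH_0$-norm of a pair is the $V$-norm of its first component.

\begin{remark}
Under \eqref{extra} the parabolic semiflow extends to $Y$, and $\int_0^1\|u\|_1^2\dd t$ is bounded in terms of the $Y$-norm of the data \cite[Section 2]{GS}. In that case the sets $\cA_0$ and $\cM_0$ below also attract the bounded subsets of $Y$, and $\cA_0$ is the attractor considered in \cite{GS}.
\end{remark}

\section{The hyperbolic relaxation problem}\label{s:hyp}

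The value $\ep=0$ is included throughout, unless we exclude it.

\subsection{The functional framework}

For $\ep>0$ let $\cH_\ep=V\times L^2(\Omega)$, with $\|(u,v)\|^2_{\cH_\ep}=\|u\|_1^2+\ep\|v\|^2$. Put
\[
L_\ep=\ep P\partial_t^2+\partial_t+A,\qquad E_\ep[z]=\|z\|_1^2+\ep\|z_t\|^2 .
\]
Then \eqref{pde}--\eqref{bc} is the equation $L_\ep u+Pf(u)=0$.

Let $k\in L^2_{\rm loc}(I;Y)$. A \emph{solution} of $L_\ep z=k$ on an interval $I$ is a function $z\in C(I;V)\cap H^1_{\rm loc}(I;Y)$, with $\ep z_t\in C(I;L^2(\Omega))$, which satisfies the equation as a $V^*$-valued distribution. By the standard linear theory, data in $\cH_\ep$ determine a unique solution, and
\begin{gather}
\ddt E_\ep[z]+2\|z_t\|_Y^2=2(k,z_t)_Y,\label{id1}\\
\ddt\Big\{\ep\langle z_t,z\rangle+\tfrac12\|z\|_Y^2\Big\}+\|z\|_1^2=\ep\|z_t\|^2+(k,z)_Y.\label{id2}
\end{gather}
(These identities hold for regular data, and extend by density thanks to \eqref{id1}.) Consequently $N[z]=E_\ep[z]+\ep\langle z_t,z\rangle+\frac12\|z\|_Y^2$ satisfies
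\begin{equation}\label{N}
\begin{gathered}
\|z\|_1^2+\tfrac{\ep}{2}\|z_t\|^2\le N[z]\le CE_\ep[z],\\
\ddt N[z]+\|z_t\|_Y^2+\|z\|_1^2\le(k,2z_t+z)_Y .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lin}
There is $\omega=\omega(\Omega)>0$ with the following property. Let $z$ solve $L_\ep z+P(pz)=k$ on $[0,\infty)$, where $\sup_t|p(t)|_3\le R$. Then
\begin{equation}\label{gron}
E_\ep[z](t)+\int_0^t\|z_t\|_Y^2\dd s\le 2e^{Q(R)t}\Big(E_\ep[z](0)+\int_0^t\|k\|_Y^2\dd s\Big).
\end{equation}
If also $\int_0^\infty|p_t|_{3/2}^2\dd t\le R^2$, then
\[
D_\ep[z](t):=E_\ep[z](t)+\int_0^te^{-\omega(t-s)}\big(\|z_t\|_Y^2+\|z\|_1^2\big)\dd s
\]
satisfies
\begin{equation}\label{qs}
D_\ep[z](t)\le Q(R)\Big(e^{-\omega t}E_\ep[z](0)+\int_0^te^{-\omega(t-s)}\big(\|k\|_Y^2+\|z\|^2\big)\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|pz\|\le CR\|z\|_1$, estimate \eqref{gron} follows from \eqref{id1}. For the same reason there is $\beta=Q(R)$ with $|\langle pz,z\rangle|\le\frac14\|z\|_1^2+\beta\|z\|^2$. The function $\Lambda=N[z]+\langle pz,z\rangle+\beta\|z\|^2$ then satisfies
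\[
\tfrac12E_\ep[z]\le\Lambda\le C_0E_\ep[z]+2\beta\|z\|^2,\qquad C_0=C_0(\Omega).
\]
The product rule for $\langle pz,z\rangle$ is justified by mollifying $z$ in time. Hence \eqref{N} gives
\[
\Lambda'+\|z_t\|_Y^2+\|z\|_1^2\le(k,2z_t+z)_Y+\int_\Omega p_tz^2\dd x-\langle pz,z\rangle+2\beta\langle z,z_t\rangle .
\]
The integral is at most $C|p_t|_{3/2}\|z\|_1^2\le\frac18\|z\|_1^2+C|p_t|_{3/2}^2\Lambda$. With $\omega=1/(4C_0)$, Young's inequality yields
\[
\Lambda'+\omega\Lambda+\tfrac14\big(\|z_t\|_Y^2+\|z\|_1^2\big)\le C|p_t|_{3/2}^2\Lambda+Q(R)\big(\|k\|_Y^2+\|z\|^2\big).
\]
Gronwall's lemma now gives \eqref{qs}.
\end{proof}

\subsection{Well-posedness and uniform dissipative estimates}

An \emph{$R$-solution} is a solution of $L_\ep u+Pf(u)=k$ on $[0,\infty)$ such that $k=0$ for $t>1$ and
\[
E_\ep[u](0)+\int_0^1\|k\|_Y^2\dd t\le R^2 .
\]
It is \emph{unforced} if $k=0$.

\begin{lemma}\label{l:energy}
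Any such data and force determine a unique $R$-solution, and
\[
\sup_{t\ge0}E_\ep[u](t)+\int_0^\infty\|u_t\|_Y^2\dd t\le Q(R).
\]
There are $R_0$ and $t_0(R)\ge1$, independent of $\ep$, such that $E_\ep[u](t)\le R_0^2$ for $t\ge t_0(R)$.
\end{lemma}

\begin{proof}
Local existence and uniqueness follow from \eqref{gron} and the contraction principle. By \eqref{sign} and \eqref{N}, the function $\Lambda=N[u]+2\int_\Omega F(u)\dd x$ satisfies
\[
\mu E_\ep[u]-C\le\Lambda\le C(1+E_\ep[u]^2),\qquad \Lambda'+\tfrac\mu2E_\ep[u]\le C+C\|k\|_Y^2 .
\]
Thus $\Lambda\le Q(R)$ on $[0,1]$. For $t>1$ we have $\Lambda'\le-1$ whenever $\Lambda$ exceeds a fixed constant. This gives global existence and both bounds on $E_\ep[u]$. The integral is bounded by \eqref{id1}, which implies $\ddt\{E_\ep[u]+2\int_\Omega F(u)\dd x\}+\|u_t\|_Y^2\le\|k\|_Y^2$.
\end{proof}

Let $u$ and $v$ be $R$-solutions, possibly for different values of $\ep$. Then
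\begin{equation}\label{p}
f(u)-f(v)=p\,(u-v),\qquad p=\int_0^1f'(v+\sigma(u-v))\dd\sigma .
\end{equation}
We have $|p|_3\le Q(R)$ and $|p_t|_{3/2}\le Q(R)(\|u_t\|+\|v_t\|)$. So both parts of Lemma \ref{l:lin} apply to this $p$, and in particular to $p=f'(u)$. By \eqref{gron}, the unforced solutions define a continuous semiflow $S_\ep(t)$ on $\cH_\ep$.

For $\ep>0$, \emph{strong data} are pairs $(u_0,u_1)\in\cD$ with $\partial_{\mathbf n}u_0+u_0+u_1=0$ on $\Gamma$. They form the domain of the generator of the linear problem \cite[Section 3.1]{GS}. The corresponding \emph{strong solution} $(u,u_t)$ is therefore $C^1$ with values in $\cH_\ep$ \cite[Theorem 6.1.5]{P}. By \eqref{gron}, applied to difference quotients, $u_t$ is a solution of the differentiated equation.

\begin{theorem}\label{t:strong}
For $\ep\in(0,1]$, $t\ge0$ and strong data with $\|(u_0,u_1)\|_{\cD}\le R$,
\[
\|u(t)\|_2^2+\|u_t(t)\|_1^2+\ep\|u_{tt}(t)\|^2\le Q(R)\Big(1+\frac1{t+\ep}\Big)e^{-\omega t}+C .
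\]
\end{theorem}

\begin{proof}
The function $w=u_t$ solves $L_\ep w+P(f'(u)w)=0$, and \eqref{pde} gives $\ep E_\ep[w](0)\le Q(R)$. Let
\[
J=\ep E_\ep[w]+\ep\langle w_t,w\rangle+\tfrac12\|w\|_Y^2\ \ge\ \tfrac14\ep^2\|w_t\|^2+\tfrac16\|w\|^2 .
\]
Then $J(0)\le Q(R)$, and by \eqref{id1}--\eqref{id2},
\[
J'+E_\ep[w]\le Q(R)\|w\|_1\big(\ep\|w_t\|+\|w\|\big)\le\tfrac12E_\ep[w]+Q(R)J .
\]
Hence $\int_0^1E_\ep[w]\dd t\le Q(R)$.

By \eqref{qs} and Lemma \ref{l:energy}, $E_\ep[w](t)\le Q(R)(E_\ep[w](s)+1)$ for $s\le t$. Taking $s=0$, or averaging over $0<s<\min\{t,1\}$, we get $E_\ep[w](t)\le Q(R)(1+(t+\ep)^{-1})$. From a time $t_0=Q(R)\ge1$ on, $u$ is an $R_0$-solution. So \eqref{qs} gives $E_\ep[w](t)\le Ce^{-\omega(t-t_0)}E_\ep[w](t_0)+C$ for $t\ge t_0$. This proves the bound for $E_\ep[w]$, and \eqref{ell} gives the bound for $\|u\|_2$.
\end{proof}

\begin{remark}
Some singular factor at $t=\ep=0$ is unavoidable, even for the term $\|u_t\|_1^2$. Otherwise, letting $\ep\to0$, we would get a parabolic solution with $u_t\in L^\infty(0,1;V)$. This forces $\Delta u_0-f(u_0)\in H^1(\Omega)$, whereas every $u_0\in H^2(\Omega)$ occurs in some strong data.
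\end{remark}

\subsection{Asymptotic regularity and the global attractor}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac34,\infty)$. For $j=0,1,2$ let
\[
X^j=H^j_0(0,1;Y),\qquad W^j=C^j([0,1];V)\cap H^{j+1}(0,1;Y),
\]
where $X^0=L^2(0,1;Y)$. Intersections carry the sum of the norms, and elements of $X^j$ are extended by zero to $\R$. Note that
\[
\|z(t+\cdot)\|_{W^0}^2\le C\sup_{t\le s\le t+1}D_\ep[z](s).
\]

For $g\in X^0$ let $u=U_\ep g$ be the solution of
\begin{equation}\label{U}
L_\ep u+Pf(u)=g+(1-\chi)Pf(0)\ \text{ on }\R,\qquad u=0\ \text{ for }t\le0 ,
\end{equation}
and put $\Phi_\ep(t,g)=(u(t),u_t(t))$. In the other direction, for $u\in W^0$ define
\[
G_\ep(u)=\ep P(2\chi'u_t+\chi''u)+\chi'u+P\big[f(\chi u)-\chi f(u)-(1-\chi)f(0)\big].
\]
This function is supported in $[\frac14,\frac34]$. If $u$ is an unforced solution, then $\chi u$ solves \eqref{U} with $g=G_\ep(u)$. Thus
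\begin{equation}\label{UG}
U_\ep G_\ep(u)=\chi u\qquad\text{for every unforced solution }u .
\end{equation}
The mapping properties of $f$ show that, on the ball of radius $R$ in $W^j$,
\begin{equation}\label{G}
\begin{aligned}
\|G_\ep(u)\|_{X^j}&\le Q(R)&&(j=0,1,2),\\
\|G_\ep(u)-G_\delta(v)\|_{X^j}&\le Q(R)\big(\|u-v\|_{W^j}+|\ep-\delta|\big)&&(j=0,1).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:high}
Let $j\in\{1,2\}$, $\|g\|_{X^j}\le R$ and $u=U_\ep g$. Then the derivatives $\partial_t^iu$, $i\le j$, are solutions of the differentiated equations, and
\[
\sum_{i=0}^jD_\ep[\partial_t^iu](t)\le Q(R)\qquad(t\ge0).
\]
There is $t_1(R)$, independent of $\ep$, such that for $t\ge t_1(R)$ the sum is bounded by a constant independent of $R$ and $\ep$.
\end{lemma}

\begin{proof}
Let $k$ be the right-hand side of \eqref{U}. The differentiated equations are
\[
L_\ep u_t+P(f'(u)u_t)=k_t,\qquad L_\ep u_{tt}+P(f'(u)u_{tt})=k_{tt}-P(f''(u)u_t^2),
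\]
with zero data. To justify them, take difference quotients in time, first of $u$ and then of $u_t$. These vanish for $t\le-1$. They solve linear equations whose potentials converge in $C_{\rm loc}(\R;L^3)$ and whose forces converge in $L^2_{\rm loc}(\R;Y)$. By \eqref{gron} they converge to the solutions of the equations above.

Lemma \ref{l:energy} bounds $D_\ep[u]$. Then \eqref{qs} bounds $D_\ep[u_t]$, because the weighted integral of $\|u_t\|^2$ is at most $D_\ep[u]$. In the same way it bounds $D_\ep[u_{tt}]$, since $\|f''(u)u_t^2\|\le C(1+\|u\|_1)\|u_t\|_1^2$.

After a time $Q(R)$, $u$ is an unforced $R_0$-solution. Applying \eqref{qs} from that time gives $D_\ep[u]+D_\ep[u_t]\le Q(R)e^{-\omega t}+C$. Once this is at most $C+1$, a further application of \eqref{qs} gives $D_\ep[u_{tt}]\le Q(R)e^{-\omega t}+C$.
\end{proof}

Let $u,v$ be $R$-solutions for the parameters $\ep,\delta$, and let $z=u-v$. At any time when the forces vanish and the right-hand side is finite, \eqref{ell} gives
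\begin{equation}\label{elld}
\|(z,z_t)\|_{\cD}\le Q(R)\big(\|z\|_1+\|z_t\|_1+\|\ep u_{tt}-\delta v_{tt}\|\big).
\end{equation}

\begin{lemma}\label{l:dep}
Let $\|g\|_{X^1}\le R$, $\|\bar g\|_{X^2}\le R$ and $z=U_\ep g-U_\delta\bar g$. For $t\ge1$,
\begin{equation}\label{lip}
\|z(t+\cdot)\|_{W^1}+\|\Phi_\ep(t,g)-\Phi_\delta(t,\bar g)\|_{\cD}\le Q(R)e^{Q(R)t}\big(\|g-\bar g\|_{X^1}+|\ep-\delta|\big).
\end{equation}
If $\delta=\ep$, then also
\begin{equation}\label{qs1}
\|z(t+\cdot)\|_{W^1}\le Q(R)\big(e^{-\omega t/2}\|g-\bar g\|_{X^1}+\|z\|_{L^2((0,t+1)\times\Omega)}\big).
\end{equation}
Finally, $\Phi_\delta(\cdot,\bar g):[1,\infty)\to\cD$ is bounded and Lipschitz, with constants $Q(R)$.
\end{lemma}

\begin{proof}
Put $u=U_\ep g$ and $v=U_\delta\bar g$, and take $p$ from \eqref{p}. Then, with zero data,
\begin{align*}
L_\ep z+P(pz)&=g-\bar g-(\ep-\delta)Pv_{tt},\\
L_\ep z_t+P(f'(u)z_t)&=(g-\bar g)_t-(\ep-\delta)Pv_{ttt}-P\big((f'(u)-f'(v))v_t\big).
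\end{align*}
By Lemma \ref{l:high}, $v\in C^2(\R;V)$, and the norms of $v_{tt}$ and $v_{ttt}$ in $L^2(s,s+1;Y)$ are at most $Q(R)$ for all $s$. This includes the case $\delta=0$. Also $\|(f'(u)-f'(v))v_t\|\le Q(R)\|z\|_1$.

Apply \eqref{gron} to the two equations in turn, and then use \eqref{elld} with $\ep u_{tt}-\delta v_{tt}=\ep z_{tt}+(\ep-\delta)v_{tt}$. This gives \eqref{lip}. If $\delta=\ep$, then \eqref{qs} gives
\begin{align*}
D_\ep[z](t)&\le Q(R)\Big(e^{-\omega t}\|g-\bar g\|_{X^0}^2+\int_0^t\|z\|^2\dd s\Big),\\
D_\ep[z_t](t)&\le Q(R)\big(e^{-\omega t}\|g-\bar g\|_{X^1}^2+D_\ep[z](t)\big),
\end{align*}
and \eqref{qs1} follows. For the last assertion use $\|v_t\|_1+\|v_{tt}\|_1+\delta\|v_{ttt}\|\le Q(R)$, together with \eqref{ell}, and \eqref{elld} for two translates of $v$.
\end{proof}

The next lemma shows that regular forces suffice to describe the long-time behavior of all solutions.

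\begin{lemma}\label{l:approx}
There is $R_1$, independent of $\ep$, with the following property. For every unforced $R_0$-solution $u$ and every $t\ge0$ there is $g^t\in X^2$ such that
\[
\|g^t\|_{X^2}\le R_1,\qquad\|G_\ep(u(t+\cdot))-g^t\|_{X^0}\le Ce^{-\omega t/4}.
\]
If $u$ is a strong solution with $\sup E_\ep[u_t]\le R^2$, the last estimate also holds in $X^1$, with $Q(R)$ in place of $C$.
\end{lemma}

\begin{proof}
For $0<h\le1$ let $z_h=u(\cdot+h)-u$ and $y_h=z_h(\cdot+h)-z_h$. We have $\int_0^\infty\|z_h\|^2\dd s\le h^2\int_0^\infty\|u_t\|^2\dd s\le Ch^2$. So \eqref{qs} gives
\begin{equation}\label{zh}
D_\ep[z_h](s)\le C(e^{-\omega s}+h^2).
\end{equation}
By Taylor's formula at $u(s+h)$,
\begin{gather*}
L_\ep y_h+P\big(f'(u(\cdot+h))y_h\big)=Pr,\\
\|r(s)\|\le C\big(\|z_h(s)\|_1^2+\|z_h(s+h)\|_1^2\big)\le C(e^{-\omega s}+h^2).
\end{gather*}
Moreover $\|y_h(\sigma)\|^2\le h\int_\sigma^{\sigma+h}\|\partial_tz_h\|^2$, so that
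\[
\int_0^se^{-\omega(s-\sigma)}\|y_h(\sigma)\|^2\dd\sigma\le Ch^2D_\ep[z_h](s+h).
\]
A second application of \eqref{qs} yields
\begin{equation}\label{yh}
D_\ep[y_h](s)\le C(e^{-\omega s}+h^4).
\end{equation}

Given $t$, take $h=e^{-\omega t/4}$ and set
\[
w(s)=\frac1{h^2}\int_0^h\!\!\int_0^hu(t+s+a+b)\dd a\dd b .
\]
Then $w'(s)=h^{-2}\int_0^hz_h(t+s+a)\dd a$ and $w''(s)=h^{-2}y_h(t+s)$. Since $e^{-\omega t}=h^4$, estimates \eqref{zh} and \eqref{yh} show that $\|w\|_{W^2}\le C$. Next, $u(\sigma+a+b)-u(\sigma)=z_a(\sigma+b)+z_b(\sigma)$, so \eqref{zh} gives $\|w-u(t+\cdot)\|_{W^0}\le Ch$. By \eqref{G}, the force $g^t=G_\ep(w)$ has the required properties.

If $u$ is strong, then $\partial_tz_h$ solves the linear equation with potential $f'(u(\cdot+h))$ and force $-P((f'(u(\cdot+h))-f'(u))u_t)$. The norm of this force is at most $Q(R)\|z_h\|_1$. By \eqref{qs} and \eqref{zh}, $D_\ep[\partial_tz_h](s)\le Q(R)(e^{-\omega s}+h^2)$ for all $h\in(0,1]$. Hence $\|w-u(t+\cdot)\|_{W^1}\le Q(R)e^{-\omega t/4}$, and \eqref{G} applies again.
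\end{proof}

Let $\cK_\ep$ be the set of unforced solutions on $\R$ with $\sup_\R E_\ep[u]<\infty$.

\begin{theorem}\label{t:attr}
For each $\ep\in[0,1]$ the semiflow $S_\ep$ has a connected global attractor $\cA_\ep=\{(u(0),u_t(0)):u\in\cK_\ep\}$. For $u\in\cK_\ep$ and $t\in\R$,
\begin{equation}\label{K}
\begin{gathered}
\|u(t)\|_2+\|u_t(t)\|_1+\|u_{tt}(t)\|_1+\int_t^{t+1}\|u_{ttt}\|_Y^2\dd s\le C,\\
\int_\R\big(\|u_t\|_Y^2+\|u_{tt}\|_Y^2\big)\dd s\le C .
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Let $u$ be an unforced $R_0$-solution. By \eqref{UG}, \eqref{gron} and Lemma \ref{l:approx}, its state at time $t+1$ is within $Ce^{-\omega t/4}$ of $\Phi_\ep(1,g^t)$ in $\cH_\ep$. These points lie in a bounded subset of $\cD$. So $S_\ep$ has a compact attracting set, and the first assertion is standard \cite{BV,H}.

If $u\in\cK_\ep$, all its translates are $R_0$-solutions. Apply Lemma \ref{l:approx} to $u(s-t+\cdot)$ and let $t\to\infty$. Closed balls of $X^2$ are closed in $X^0$, so $\|G_\ep(u(s+\cdot))\|_{X^2}\le R_1$ for every $s$. The first line of \eqref{K} follows from \eqref{UG}, Lemma \ref{l:high} and \eqref{ell}. Lemma \ref{l:energy} bounds the integral of $\|u_t\|_Y^2$. Finally $|u|_\infty\le C$, so \eqref{id1} gives $\ddt E_\ep[u_t]+\|u_{tt}\|_Y^2\le C\|u_t\|^2$, which we integrate over $\R$.
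\end{proof}

\subsection{The continuity of $\cA_\ep$}\label{s:cont}

The set of equilibria $\Sigma=\{e\in V:Ae+Pf(e)=0\}$ does not depend on $\ep$, and it is compact in $V$ by \eqref{K}. We consider two conditions on the parabolic problem.
\begin{enumerate}
\item[(H)] For every $e\in\Sigma$ the operator $A+Pf'(e):V\to V^*$ is injective.
\item[(T)] For every $u\in\cK_0$, the equation $-\psi_t+A\psi+P(f'(u)\psi)=0$ has no nonzero solution in $L^2(\R;V)\cap H^1(\R;Y)$.
\end{enumerate}
Condition (H) is hyperbolicity, and it makes $\Sigma$ finite. Condition (T) is the usual analytic form of the transversality of stable and unstable manifolds (cf.\ \cite{Pa}). By the Morse--Smale property we mean (H) together with (T).

\begin{theorem}\label{t:global}
The following statements hold.

(i) For every $\delta\in[0,1]$, $\dist_{\cD}(\cA_\ep,\cA_\delta)\to0$ as $\ep\to\delta$.

(ii) Under {\rm(H)} there is $\kappa>0$ such that $\dist^{\rm sym}_{\cD}(\cA_\ep,\cA_\delta)\le C|\ep-\delta|^\kappa$ for all $\ep,\delta\in[0,1]$.

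(iii) Under {\rm(H)} and {\rm(T)} there is $\ep_0>0$ such that $\dist^{\rm sym}_{\cD}(\cA_\ep,\cA_\delta)\le C|\ep-\delta|$ for all $\ep,\delta\in[0,\ep_0]$.

(iv) If $\Sigma$ is disconnected, then $\dist_{\cX}(\cA_\ep,\cA_0)\ge\dist_{\cX}(\cA_\ep,\cL)\ge c\,\ep$ for all $\ep\in(0,1]$.
\end{theorem}

Estimates of type (ii) go back to Babin and Vishik \cite{BV}. The Morse--Smale property has been used, through shadowing, to avoid a loss in the exponent; see \cite{AS,ACT}. Our proof of (iii) follows the pattern of the gluing argument of Morse homology \cite{Sch}. We need two lemmas.

Given $u\in\cK_\ep$ and $n\in\mathbb Z$, call $[n,n+1]$ \emph{$\eta$-regular} if $\|u(n+\cdot)-e\|_{W^0}\le\eta$ for some $e\in\Sigma$, and \emph{$\eta$-irregular} otherwise. Under (H) and for small $\eta$, adjacent regular intervals have the same $e$.

\begin{lemma}\label{l:comp}
(a) If $u\in\cK_\ep$, $v\in\cK_\delta$ and $z=u-v$, then
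\[
\|(z,z_t)(0)\|_{\cD}\le C\sup_{[-1,0]}\|z\|_1^{1/6}+C|\ep-\delta| .
\]

(b) If $\ep_n\to\delta$ and $u_n\in\cK_{\ep_n}$, then a subsequence of $(u_n,\partial_tu_n)$ converges in $C_{\rm loc}(\R;\cD)$ to $(u,u_t)$, for some $u\in\cK_\delta$.

(c) For every $\eta>0$ there is $\sigma>0$, independent of $\ep$ and $u\in\cK_\ep$, such that $\int_n^{n+1}\|u_t\|^2\dd t\ge\sigma$ on every $\eta$-irregular interval. In particular, the number of these intervals is at most some $m=m(\eta)$.
\end{lemma}

\begin{proof}
(a) Let $\xi=\sup_{[-1,0]}\|z\|_1\le C$ and $0<h\le\frac12$. Comparing $z_t$ with a difference quotient and using \eqref{K}, we get $\|z_t\|_1\le2\xi/h+Ch$ on $[-1,0]$. Hence $\|z_t\|_1\le C\xi^{1/2}$ there. In the same way $\|z_{tt}(0)\|\le C\xi^{1/2}/h+Ch^{1/2}$, so $\|z_{tt}(0)\|\le C\xi^{1/6}$. Now use \eqref{elld}.

(b) By \eqref{K} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{\rm loc}(\R;V)$. The limit belongs to $W^{2,\infty}(\R;V)$ and solves the equation with parameter $\delta$. Part (a) gives the convergence in $\cD$.

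(c) Otherwise, after translations, (b) produces a limit with $u_t=0$ on $[0,1]$, along a sequence for which $[0,1]$ is irregular. The limit is an equilibrium on $[0,1]$ and the convergence holds in $W^0$, a contradiction. The bound on the number of intervals follows from \eqref{K}.
\end{proof}

Set $\cY=L^2(\R;Y)$ and $\cW=C_b(\R;V)\cap L^2(\R;V)\cap H^1(\R;Y)$.

\begin{lemma}\label{l:line}
Let $p\in L^\infty(\Omega)$ be such that $A+Pp:V\to V^*$ is injective. For $\delta\in[0,1]$ and $k\in\cY$, the equation $L_\delta z+P(pz)=k$ has a unique solution $z\in\cW$, and
\[
\|z\|_{\cW}+\sup_\R E_\delta[z]^{1/2}\le C_p\|k\|_{\cY}.
\]
By time reversal, the same holds for $L_\delta^*=\delta P\partial_t^2-\partial_t+A$.
\end{lemma}

\begin{proof}
The Fourier transform of the equation is $(-\delta\xi^2P+i\xi+A+Pp)\hat z=\hat k$. Pair it with $\hat z$. The imaginary part gives $|\xi|\,\|\hat z\|_Y\le\|\hat k\|_Y$. For $|\xi|\ge1$, the real part then gives $\|\hat z\|_1\le C_p\|\hat k\|_Y$. For $|\xi|\le1$ we have $\|(A+Pp)\hat z\|_Y\le3\|\hat k\|_Y$. The same bound follows, since $A+Pp$ is invertible by the Fredholm alternative. The full symbol is thus injective, and hence invertible, from $V$ to $V^*$.

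Plancherel's theorem gives existence, uniqueness and the bound in $L^2(\R;V)\cap H^1(\R;Y)$. If $\hat k$ has compact support, then $z\in H^2(\R;V)$, and integrating \eqref{id1} from $-\infty$ bounds $E_\delta[z]$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Part (i) follows from Lemma \ref{l:comp}(b). For (ii) and (iii), put $q_u(y)=f(u+y)-f(u)-f'(u)y$. If $\|u\|_1\le C$ and $\|y\|_1,\|\bar y\|_1\le1$, then
\begin{equation}\label{q}
\|q_u(y)-q_u(\bar y)\|\le C(\|y\|_1+\|\bar y\|_1)\|y-\bar y\|_1 .
\end{equation}

\emph{Proof of (ii).} Let $\eta,\gamma>0$ be small constants, fixed below. Let $u\in\cK_\ep$, and let $a<b$ be integers such that all unit intervals in $[a,b+1]$ are $\eta$-regular, with equilibrium $e$. We claim that some $v\in\cK_\delta$ satisfies
\begin{equation}\label{local}
E_\delta[u-v](b)^{1/2}\le C\big(e^{-\gamma(b-a)}+|\ep-\delta|\big).
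\end{equation}
To prove this, translate so that $b=0$. Put $M_\delta=L_\delta+Pf'(e)$ and $w=\chi(t-a)(1-\chi(t))(u-e)$. Then
\[
M_\ep w+Pq_e(w)=k_-+k_+,
\]
where $k_-$ is supported in $[a,a+1]$, $k_+$ is supported in $[0,1]$, and $\|k_\pm\|_{\cY}\le C\eta$. By Lemma \ref{l:line}, \eqref{q} and the contraction principle, the equation $M_\delta y+Pq_e(y)=k_+$ has a solution with $\|y\|_{\cW}\le C\eta$. The function $e+y$ is an unforced solution on $(-\infty,0]$. Let $v\in\cK_\delta$ be its unforced continuation. The difference $z=w-y$ satisfies
\[
M_\delta z=k_-+(\delta-\ep)Pw_{tt}-P\big(q_e(w)-q_e(y)\big).
\]
The weight $\theta(t)=e^{\gamma t}/(1+e^{\gamma t})$ obeys $|\theta'|+|\theta''|\le2\gamma\theta$. Therefore $\|M_\delta(\theta z)-\theta M_\delta z\|_{\cY}\le C\gamma\|\theta z\|_{\cW}$, and Lemma \ref{l:line} gives
\[
\|\theta z\|_{\cW}+E_\delta[\theta z](0)^{1/2}\le C(\eta+\gamma)\|\theta z\|_{\cW}+Ce^{\gamma a}+C|\ep-\delta|\,\|\theta Pw_{tt}\|_{\cY}.
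\]
Fix $\eta,\gamma$ with $C(\eta+\gamma)\le1$. The last norm is bounded, because $\|w_{tt}\|\le C$ and $w=0$ for $t\ge1$. Since $E_\delta[u-v](0)=E_\delta[z](0)\le CE_\delta[\theta z](0)$, the claim follows.

Return to the original time, and suppose that $b\le-1$. The function $u-v$ solves the linear equation with parameter $\delta$, potential \eqref{p} and force $(\delta-\ep)Pu_{tt}$. By \eqref{gron} and \eqref{local}, for a fixed $\nu>0$,
\[
\sup_{[-1,0]}\|u-v\|_1\le Ce^{\nu|b|}\big(e^{-\gamma(b-a)}+|\ep-\delta|\big).
\]
Fix an integer $K\ge3$ with $\gamma(K-1)\ge\nu+1$, and let $m=m(\eta)$. For any integer $n\ge1$, one of the intervals $[-K^{j+1}n,-K^jn]$, $0\le j\le m$, contains no irregular interval. Taking it as $[a,b+1]$, we get
\[
\sup_{[-1,0]}\|u-v\|_1\le C\big(e^{-n}+e^{\nu K^mn}|\ep-\delta|\big).
\]
For $\ep\ne\delta$ put $\kappa_0=(1+\nu K^m)^{-1}$ and $n=1+\lfloor-\kappa_0\ln|\ep-\delta|\rfloor$. The right-hand side is then at most $C|\ep-\delta|^{\kappa_0}$. Lemma \ref{l:comp}(a) and the symmetry between $\ep$ and $\delta$ give (ii) with $\kappa=\kappa_0/6$.

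\emph{Proof of (iii).} Regard $L_\delta$ as an operator in $\cY$ with domain $\{z\in\cW:L_\delta z\in\cY\}$, and likewise $L_\delta^*$. Their inverses are mutually adjoint bounded Fourier multipliers. So they are closed, densely defined and mutually adjoint. For $u\in\cK_\ep$ the operator $Pf'(u)$ is self-adjoint and uniformly bounded in $\cY$. We claim that, for some $\ep_0>0$,
\begin{equation}\label{adj}
\|\psi\|_{\cY}\le C\|(L_\delta^*+Pf'(u))\psi\|_{\cY}
\end{equation}
whenever $\ep,\delta\le\ep_0$, $u\in\cK_\ep$ and $\psi$ is in the domain of $L_\delta^*$.

Suppose not. Then there are $\ep_n,\delta_n\to0$, $u_n\in\cK_{\ep_n}$ and $\psi_n$ such that $\|\psi_n\|_{\cY}=1$ and $H_n\psi_n\to0$ in $\cY$, where $H_n=L_{\delta_n}^*+Pf'(u_n)$. By Lemma \ref{l:line} with $p=0$, the $\psi_n$ are bounded in $\cW$. Any sequence of translates of the $\psi_n$ thus has a subsequence converging in $L^2_{\rm loc}(\R;Y)$. By Lemma \ref{l:comp}(b) the limit solves an equation as in (T), so it vanishes. Hence
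\[
\sup_t\|\psi_n\|_{L^2(t,t+1;Y)}\to0 .
\]
Choose smooth $\theta_n:\R\to[0,1]$, bounded in $C^2$, which vanish on the $\eta$-irregular intervals of $u_n$ and equal $1$ at distance at least $1$ from them. There are at most $m(\eta)$ such intervals, and $\delta_n\to0$. So $(1-\theta_n)\psi_n\to0$ in $\cY$, and
\[
H_n(\theta_n\psi_n)=\theta_nH_n\psi_n+\delta_nP(2\theta_n'\partial_t\psi_n+\theta_n''\psi_n)-\theta_n'\psi_n\to0\quad\text{in }\cY .
\]
The function $\theta_n\psi_n$ is a sum of at most $m(\eta)+1$ pieces $\phi$ with disjoint supports. On each support, $\|u_n-e\|_1\le\eta$ for a single $e\in\Sigma$. Lemma \ref{l:line} with $p=f'(e)$ gives $\|\phi\|_{\cW}\le C\|H_n\phi\|_{\cY}+C\eta\|\phi\|_{\cW}$. For a small fixed $\eta$ we conclude that $\theta_n\psi_n\to0$, contrary to $\|\psi_n\|_{\cY}=1$. This proves \eqref{adj}.

By \eqref{adj}, $L_\delta+Pf'(u)$ has a uniformly bounded right inverse $\mathcal R$ in $\cY$. By Lemma \ref{l:line} with $p=0$, $\mathcal R$ is also uniformly bounded from $\cY$ to $\cW$. After decreasing $\ep_0$, we can use \eqref{K}, \eqref{q} and the contraction principle to solve
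\[
z=\mathcal RP\big((\ep-\delta)u_{tt}-q_u(z)\big),\qquad\|z\|_{\cW}\le C|\ep-\delta| .
\]
Then $v=u+z\in\cK_\delta$, and
\[
L_\delta z_t=P\big((\ep-\delta)u_{ttt}-f'(v)z_t-(f'(v)-f'(u))u_t\big).
\]
The right-hand side has norm at most $C|\ep-\delta|$ in $L^2(t,t+1;Y)$ for every $t$, and $E_\delta[z_t]$ is bounded on $\R$. Apply \eqref{qs} with $p=0$, and let the initial time tend to $-\infty$. This gives $E_\delta[z_t]\le C|\ep-\delta|^2$. Now \eqref{elld} proves (iii).

\emph{Proof of (iv).} Split $\Sigma$ into two nonempty compact sets at distance $2d>0$ from each other in $V$. The set $\cA_\ep$ is connected and contains $\Sigma\times\{0\}$. So some $u\in\cK_\ep$ has $\dist_V(u(0),\Sigma)\ge d$. By Lemma \ref{l:comp}(c), $\sup\|u_t\|\ge c$. Landau's inequality $\sup\|u_t\|^2\le4\sup\|u\|\sup\|u_{tt}\|$ then gives a time at which $\|u_{tt}\|\ge c$. At that time, by \eqref{K},
\[
\|u_t+Au+Pf(u)\|_{V^*}=\ep\|Pu_{tt}\|_{V^*}\ge\ep\,\frac{\|u_{tt}\|^2}{\|u_{tt}\|_1}\ge c\,\ep .
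\]
The map $(u,v)\mapsto v+Au+Pf(u)$ vanishes on $\cL$ and is Lipschitz from bounded subsets of $\cX$ to $V^*$. Since $\cA_0\subset\cL$, this proves (iv).
\end{proof}

\begin{remark}\label{r:example}
Let $f(s)=s^3-\beta s$, where $\beta$ lies strictly between the first two Robin eigenvalues. Then (iii) and (iv) both apply, so the distance between $\cA_\ep$ and $\cA_0$ is exactly of order $\ep$.

Indeed, $0$ is a hyperbolic equilibrium, and it does not minimize the energy $\|u\|_1^2+2\int_\Omega F(u)\dd x$. So $\Sigma$ is disconnected. If $0\ne e\in\Sigma$, then $0$ is an eigenvalue of the Robin operator $-\Delta+e^2-\beta$, whose second eigenvalue is positive. Hence $-\Delta+3e^2-\beta$ is positive definite, and (H) holds. The nonzero equilibria have negative energy, so every $u\in\cK_0\setminus\{0\}$ tends to one of them as $t\to+\infty$. For $\psi$ as in (T), $\|\psi\|_Y$ is therefore eventually nondecreasing, and so eventually zero. Gronwall's lemma, backward in time, gives $\psi=0$. For $u=0$ use Lemma \ref{l:line}.
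\end{remark}

\section{Exponential attractors}\label{s:exp}

We come to the main theorem. We write $\|B\|_X=\sup_{b\in B}\|b\|_X$.

\begin{theorem}\label{t:main}
Assume \eqref{f}. There are compact sets $\cM_\ep$, $\ep\in[0,1]$, in a fixed ball of $\cD=H^2(\Omega)\times H^1(\Omega)$, with $\cM_0\subset\cL$, for which the following hold. The constants $C,d,\varrho>0$ and the function $Q$ are independent of $\ep$.

(i) $S_\ep(t)\cM_\ep\subset\cM_\ep$ for all $t\ge0$.

(ii) For $0<r\le1$, the set $\cM_\ep$ can be covered by $Cr^{-d}$ balls of radius $r$ in $\cD$. In particular, its fractal dimension is at most $d$.

(iii) For every bounded $B\subset\cH_\ep$ and all $t\ge0$,
\[
\dist_{\cH_\ep}(S_\ep(t)B,\cM_\ep)\le Q(\|B\|_{\cH_\ep})e^{-\varrho t}.
\]
If $\ep>0$ and $B$ is a set of strong data bounded in $\cD$, then for all $t\ge1$,
\[
\dist_{\cD}(S_\ep(t)B,\cM_\ep)\le Q(\|B\|_{\cD})e^{-\varrho t}.
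\]

(iv) For all $\ep,\delta\in[0,1]$,
\[
\dist^{\rm sym}_{\cD}(\cM_\ep,\cM_\delta)\le C|\ep-\delta| .
\]
\end{theorem}

Every exponential attractor contains the global attractor. With Theorem \ref{t:global}(iv), this gives the following.

\begin{corollary}\label{c:sharp}
The fractal dimension of $\cA_\ep$ in $\cD$ is at most $d$ for all $\ep\in[0,1]$. If $\Sigma$ is disconnected, then every family of exponential attractors $\cM'_\ep\subset\cX$ with $\cM_0'\subset\cL$ satisfies $\dist_{\cX}(\cM'_\ep,\cM'_0)\ge c\,\ep$. Thus the order in Theorem \ref{t:main}(iv) is optimal, even in the weaker norm of $\cX$.
\end{corollary}

We deduce Theorem \ref{t:main} from an abstract result, which is proved in the Appendix.

\begin{proposition}\label{p:abstract}
Let $\cB$ be a nonempty, closed, bounded, convex subset of a Banach space $X$. Let $T_\ep:\cB\to\cB$, $\ep\in[0,1]$, be maps with the following properties, for some $K>0$ and $N\in\mathbb N$.
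\begin{enumerate}
\item[(C1)] $\|T_\ep x-T_\delta x\|_X\le K|\ep-\delta|$ for all $x\in\cB$, and $\operatorname{diam}\cB\le K$.
\item[(C2)] For all $\ep$ and $r>0$, the image under $T_\ep$ of any subset of $\cB$ of diameter at most $r$ can be covered by $N$ sets of diameter at most $r/100$.
\end{enumerate}
Then there are nonempty compact sets $\cE_\ep\subset\cB$ such that
\begin{gather}
\dist_X(T_\ep x,\cE_\ep)\le\tfrac14\dist_X(x,\cE_\ep)\qquad(x\in\cB),\label{contr}\\
\dist_X^{\rm sym}(\cE_\ep,\cE_\delta)\le6K|\ep-\delta| .\label{Elip}
\end{gather}
In particular $T_\ep\cE_\ep\subset\cE_\ep$. For every $n\ge0$, $\cE_\ep$ can be covered by $(1+4N)^n$ closed balls of radius $24K2^{-n}$.
\end{proposition}

We apply this in the space of forces. Let $\cB$ be the closed ball of radius $R_2$ about $0$ in $X^2$, with the metric of $X=X^1$. It is convex and bounded, and it is closed in $X^1$ by weak compactness. For $\tau\ge1$ define
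\[
T_\ep g=G_\ep\big((U_\ep g)(\tau+\cdot)\big).
\]
Since $(U_\ep g)(\tau+\cdot)$ is unforced, \eqref{UG} shows that
\begin{equation}\label{shift}
\Phi_\ep(t,T_\ep g)=\Phi_\ep(t+\tau,g)\qquad(t\ge1).
\end{equation}

\begin{lemma}\label{l:C}
One can choose $R_2\ge R_1$ and $\tau\ge1$, independent of $\ep$, so that $T_\ep\cB\subset\cB$ and {\rm(C1)}, {\rm(C2)} hold.
\end{lemma}

\begin{proof}
By Lemma \ref{l:high} and \eqref{G}, there is $C_*$, independent of $R_2$, such that $\|T_\ep g\|_{X^2}\le C_*$ for $g\in\cB$ and $\tau\ge t_1(R_2)$. Take $R_2=\max\{R_1,C_*\}$. By \eqref{qs1} and \eqref{G}, we can fix $\tau\ge t_1(R_2)$ so large that, for $g,\bar g\in\cB$,
\begin{equation}\label{Tqs}
\|T_\ep g-T_\ep\bar g\|_{X^1}\le\tfrac1{200}\|g-\bar g\|_{X^1}+C_1\|U_\ep g-U_\ep\bar g\|_{L^2((0,\tau+1)\times\Omega)} .
\end{equation}
Condition (C1) follows from \eqref{lip} and \eqref{G}.

Let $B\subset\cB$ have diameter at most $r$. By \eqref{gron}, $U_\ep B$ has diameter at most $Cr$ in $H^1((0,\tau+1)\times\Omega)$. By Rellich's theorem, $B$ splits into $N$ pieces whose images under $U_\ep$ have $L^2$-diameter at most $r/(200C_1)$. The number $N$ is independent of $B$, $r$ and $\ep$. Now \eqref{Tqs} gives (C2).
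\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\cE_\ep$ be given by Proposition \ref{p:abstract}, and set
\[
\cM_\ep=\{\Phi_\ep(t,g):\ 1\le t\le1+\tau,\ g\in\cE_\ep\}.
\]
Clearly $\cM_0\subset\cL$. By Lemma \ref{l:dep}, the map $(\ep,t,g)\mapsto\Phi_\ep(t,g)$ is bounded and Lipschitz from $[0,1]\times[1,1+\tau]\times\cB$ to $\cD$. This gives compactness and the uniform bound. It also gives (ii), with $d=1+\log_2(1+4N)$, and (iv) by \eqref{Elip}. Property (i) follows from \eqref{shift} and $T_\ep\cE_\ep\subset\cE_\ep$.

It remains to prove (iii). By \eqref{shift} and \eqref{contr},
\[
\dist_{\cD}(\Phi_\ep(s,g),\cM_\ep)\le C4^{-s/\tau}\qquad(g\in\cB,\ s\ge1).
\]
By Lemma \ref{l:energy} it suffices to treat an unforced $R_0$-solution $u$. For $t\ge0$ and $s\ge1$, its state at time $t+s$ is $\Phi_\ep(s,G_\ep(u(t+\cdot)))$. We compare this with $\Phi_\ep(s,g^t)$, where $g^t\in\cB$ comes from Lemma \ref{l:approx}. By \eqref{gron}, for a fixed $\nu>0$,
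\begin{equation}\label{final}
\dist_{\cH_\ep}\big((u,u_t)(t+s),\cM_\ep\big)\le Ce^{\nu s-\omega t/4}+C4^{-s/\tau}.
\end{equation}
The choice $s=1+\omega t/(8\nu)$ gives the first estimate in (iii).

For strong data of norm at most $R$, Theorem \ref{t:strong} bounds the solution in $\cD$ by $Q(R)$ for $t\ge1$. After a time $Q(R)$ it is an $R_0$-solution with $\sup E_\ep[u_t]\le C$. From that time on, the last part of Lemma \ref{l:approx} and \eqref{lip} give \eqref{final} in the norm of $\cD$, with constants independent of $R$. The second estimate follows in the same way.
\end{proof}

Two questions are not decided by our arguments.
\begin{itemize}
\item Are the global attractors lower-semicontinuous at $\ep=0$ without (H)?
\item Does Theorem \ref{t:main} remain true when $f$ grows faster than cubically?
\end{itemize}

\section{Appendix}

We prove Proposition \ref{p:abstract}. Building an exponential attractor from successively finer nets is the method of \cite{EFNT,EMZ}. We modify it in two ways. At each stage we cover the image of a whole neighborhood of the previous net. This yields \eqref{contr}, so no forward orbits have to be added to obtain invariance. Also, each new point is used only for a short interval of parameters, and outside that interval it is moved back into the previous net at a bounded speed.

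\begin{proof}[Proof of Proposition \ref{p:abstract}]
Let $\rho_n=K2^{-n}$. We construct nonempty finite sets $Z_n(\ep)\subset\cB$ with the following properties, the last two for $n\ge1$.
\begin{enumerate}
\item[(a$_n$)] $\#Z_n(\ep)\le(1+4N)^n$ and $\dist^{\rm sym}(Z_n(\ep),Z_n(\delta))\le6K|\ep-\delta|$.
\item[(b$_n$)] $Z_{n-1}(\ep)\subset Z_n(\ep)$ and $\dist(Z_n(\ep),Z_{n-1}(\ep))\le12\rho_{n-1}$.
\item[(c$_n$)] If $x\in\cB$ and $\dist(x,Z_{n-1}(\ep))\le42\rho_{n-1}$, then $\dist(T_\ep x,Z_n(\ep))\le2\rho_{n-1}$.
\end{enumerate}
Take $Z_0(\ep)=\{x_0\}$ for a fixed $x_0\in\cB$, and suppose that $Z_0,\dots,Z_n$ have been constructed.

\emph{Step 1. The new points.} Put $h=2^{-n}$ and divide $[0,1]$ into intervals $I=[\alpha,\alpha+h]$. For each of them let
\[
I^*=[\alpha-h,\alpha+2h]\cap[0,1],\qquad B_I=\{x\in\cB:\dist(x,Z_n(\alpha))\le48\rho_n\}.
\]
The set $B_I$ is a union of $\#Z_n(\alpha)$ sets of diameter at most $96\rho_n$. By (C2), $T_\alpha B_I$ has a $\rho_n$-net $\Theta_I\subset T_\alpha B_I$ with at most $N(1+4N)^n$ points. We claim that
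\begin{equation}\label{near}
\dist(y,Z_n(\ep))\le6\rho_n\qquad(y\in\Theta_I,\ \ep\in I^*).
\end{equation}
For $n=0$ this holds because $\operatorname{diam}\cB\le\rho_0$. For $n\ge1$ write $y=T_\alpha x$ with $x\in B_I$. Since $|\ep-\alpha|\le2h$, properties (a$_n$) and (b$_n$) give
\[
\dist(x,Z_{n-1}(\ep))\le(48+12+24)\rho_n=42\rho_{n-1}.
\]
By (c$_n$), $\dist(T_\ep x,Z_n(\ep))\le4\rho_n$. By (C1), $\|T_\ep x-y\|_X\le2\rho_n$. This proves \eqref{near}.

\emph{Step 2. Their dependence on $\ep$.} For $y\in\Theta_I$ define a continuous path $\gamma_{I,y}:I^*\to\cB$ as follows. On $I$ it equals $y$. At each endpoint $\beta$ of $I^*$ that is not in $I$, it equals a point of $Z_n(\beta)$ within $6\rho_n$ of $y$; such a point exists by \eqref{near}. Between $I$ and $\beta$ it is affine. The path stays in $\cB$ by convexity, and its Lipschitz constant is at most $6\rho_n/h=6K$. Set
\[
Z_{n+1}(\ep)=Z_n(\ep)\cup\{\gamma_{I,y}(\ep):\ I^*\ni\ep,\ y\in\Theta_I\}.
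\]

Each $\ep$ belongs to at most four intervals $I^*$, which gives the bound on the cardinality. For the rest of (a$_{n+1}$), consider a point $\gamma_{I,y}(\ep)$ and a parameter $\delta$. If $\delta\in I^*$, we compare the point with $\gamma_{I,y}(\delta)$. If not, let $\beta$ be the endpoint of $I^*$ nearest to $\delta$. It lies between $\ep$ and $\delta$, and $\gamma_{I,y}(\beta)\in Z_n(\beta)$. So by (a$_n$),
\[
\dist(\gamma_{I,y}(\ep),Z_n(\delta))\le6K|\ep-\beta|+6K|\beta-\delta|=6K|\ep-\delta| .
\]

Property (b$_{n+1}$) follows from \eqref{near} and $\|\gamma_{I,y}(\ep)-y\|_X\le6\rho_n$. For (c$_{n+1}$), let $\ep\in I$ and $\dist(x,Z_n(\ep))\le42\rho_n$. Then $x\in B_I$ by (a$_n$). Hence $T_\ep x$ is within $\rho_n$ of $T_\alpha x$, which is within $\rho_n$ of $\Theta_I\subset Z_{n+1}(\ep)$. The induction is complete.

\emph{Step 3. The limit.} Let $\cE_\ep$ be the closure of $\bigcup_nZ_n(\ep)$. Summing the bounds (b$_j$) over $j>n$ gives $\dist(\cE_\ep,Z_n(\ep))\le24\rho_n$. This yields the covering estimate and compactness. Estimate \eqref{Elip} follows from (a$_n$).

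Finally, let $x\in\cB$ and $r=\dist(x,\cE_\ep)\le\rho_0$. Whenever $r\le16\rho_n$ we have $\dist(x,Z_n(\ep))\le40\rho_n$, and so $\dist(T_\ep x,\cE_\ep)\le2\rho_n$ by (c$_{n+1}$). If $r=0$, let $n\to\infty$. If $r>0$, take the largest such $n$, for which $2\rho_n<r/4$. In both cases \eqref{contr} holds.
\end{proof}

\end{document}
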